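\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}
\title[A sharp condition for the existence of a density]
{A sharp condition for the existence of a density
for stochastic evolutions with rough coefficients}
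\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that an elliptic stochastic differential equation has a density
at every fixed time if the modulus of continuity $\omega$ of its diffusion
coefficient satisfies $\int_0^1\omega(r)^2\,dr/r<\infty$, and that for every
other modulus the law can be singular. The criterion is local and pathwise,
and allows random coefficients and square integrable drifts. We also obtain
the optimal summability and H\"older regularity of the density without the
Markov property.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to determine how rough the coefficients of a
stochastic equation can be before its solution ceases to have a density at a
given time. We start from the method of Romito \cite{Rom}, which grew out of
\cite{FP,DR,DF}. There the solution at time $t$ is compared with the
conditionally Gaussian variable obtained by freezing the coefficients at time
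$t-\epsilon$. An error of order $\epsilon^{(1+a_0)/2}$, with $a_0>0$, yields
a density, and \cite[Section 5]{Rom} asks whether densities can fail to exist
when $a_0\le0$. We show that they can, and we locate the threshold: what is
needed is that the relative errors be \emph{square summable} along dyadic
scales.

The problem has been studied from two sides. On the probabilistic side, Bally
and Caramellino \cite{BC} treat path-dependent diffusion coefficients with
modulus $|\log r|^{-\kappa}$, $\kappa>2$, and find a density in $L\log L$.
For a coefficient in $C^\beta$, \cite{Rom} gives a density in
$B^a_{1,\infty}$ for $a<\beta$, improved in the Markov case to
$B^a_{p,\infty}$ for $p<d/(d-\beta)$. H\"older densities are obtained in
\cite{BK,TT} when only the drift depends on the path. On the analytic side,
Markov equations with Dini continuous coefficients, or with Dini mean
oscillation, have continuous densities with Gaussian bounds \cite{DEK,DKL}.
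The Dini condition cannot be relaxed if one wants bounded densities
\cite{Kro}, and for merely continuous coefficients the law can be singular
\cite{FK,Saf}. The difficulty is tied to the fixed time and to time-dependent
coefficients. Indeed, Krylov's estimate \cite{Kry} gives a density for almost
every time, and for autonomous equations different times can be compared
\cite{Esc}.

Our model problem is
\begin{equation}\label{e:toy}
  dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t
\end{equation}
in $\R^d$, with $b$ bounded, and with $\sigma$ bounded, uniformly elliptic,
measurable in time, and such that
$|\sigma(t,x)-\sigma(t,y)|\le\omega(|x-y|)$. The main result
(Theorems~\ref{t:local} and~\ref{t:counter}) is that \emph{all such equations
have a density at every $t>0$ if and only if}
\begin{equation}\label{e:sd}
  \int_0^1\frac{\omega(r)^2}{r}\,dr<\infty .
\end{equation}
The same condition suffices for path-dependent equations. For
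$\omega(r)=|\log r|^{-\kappa}$ it reads $\kappa>\frac12$. To our knowledge,
the best earlier conditions were $\kappa>1$ in the Markov case and $\kappa>2$
in the path-dependent case.

Section~\ref{s:core} contains the abstract criterion. It involves no moments
and no equation, and its proof replaces the smoothing lemma of \cite{Rom} by
an estimate of relative entropy.

In Section~\ref{s:rough} we apply it to general It\^o processes, to
coefficients that are regular and elliptic only locally, and to discontinuous
coefficients. The drift is only required to be square integrable along the
trajectory.

Section~\ref{s:reg} deals with regularity. Without any Markov property we
obtain the following.
\begin{center}
\begin{tabular}{l|l}
modulus & density\\\hline
$\int_0^1\omega(r)^2\,dr/r<\infty$ & in $L^p$ for every $p<\infty$\\
$\int_0^1\omega(r)\,dr/r<\infty$ & continuous, with a Gaussian upper bound\\
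$\omega(r)=Kr^\beta$, $0<\beta<1$ & in $B^\beta_{p,\infty}$ for every
  $p\in[1,\infty]$
\end{tabular}
\end{center}
The last line includes H\"older continuity, which was the goal of
\cite[Section 6]{Rom}. For Markov equations, continuity, Gaussian bounds and
H\"older continuity are known by analytic methods; the point of the last two
lines is that the diffusion coefficient may depend on the path.

In Section~\ref{s:counter} one construction shows that all three lines are
optimal. Section~\ref{s:apps} is devoted to path-dependent equations and to
the stochastic heat equation, and Appendix~\ref{s:gauss} contains a Gaussian
computation. We do not treat L\'evy noise.

Square summability as a threshold for absolute continuity goes back to
Kakutani \cite{Kak}. Condition \eqref{e:sd} is familiar for elliptic measure
\cite{FJK}, and has recently appeared for non-local operators \cite{DJK}.
Entropy bounds for the terminal value of a martingale, relative to a fixed
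reference diffusion, are in \cite{EMZ}. These are the closest antecedents we
know of the argument in Section~\ref{s:core}, where the Gaussian reference is
random and changes at each scale.

\subsection*{Notation}
Filtrations satisfy the usual conditions. A solution is any weak solution,
and uniqueness is never assumed. For matrices, $|\cdot|$ is the
Hilbert--Schmidt norm. A \emph{modulus} is a continuous, concave,
non-decreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$.
Thus
\begin{equation}\label{e:conc}
  \omega(x)\le(1+x/r)\,\omega(r),\qquad x\ge0,\ r>0 .
\end{equation}
It is \emph{square-Dini} if \eqref{e:sd} holds. Equivalently,
$\sum_n\omega(c\theta^n)^2<\infty$ for one, hence all, $c>0$ and
$\theta\in(0,1)$. It is \emph{Dini} if the same holds without the square.

A random vector $F$ \emph{has a density on an event $E$} if
$\Prob[\{F\in A\}\cap E]=0$ for every Lebesgue null set $A$. This property is
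stable under countable unions of events. We write
$\osc_{s,t}w=\sup_{u\in[s,t]}|w_u-w_s|$ and $\Delta_hf=f(\cdot+h)-f$, and for
$0<\beta<1$ we set
$\|f\|_{B^\beta_{p,\infty}}=\|f\|_p+\sup_h|h|^{-\beta}\|\Delta_hf\|_p$.

\section{The core idea}\label{s:core}

Let $B$ be a Brownian motion, or a cylindrical Wiener process on a separable
Hilbert space, with respect to a filtration $(\Fs_s)$. Fix times
$t_n\uparrow t$ and set $\Gs_n=\Fs_{t_n}$. An \emph{auxiliary sequence} is a
sequence of $\R^d$-valued variables
\[
  Y_n=m_n+\int_{t_n}^t\Sigma_n(s)\,dB_s,
\]
where the vector $m_n$ and the whole function $\Sigma_n(\cdot)$ are
$\Gs_n$-measurable, and $\int_{t_n}^t|\Sigma_n|^2\,ds<\infty$ a.s. Put
\[
  V_n=\int_{t_n}^t\Sigma_n\Sigma_n^\star\,ds,\qquad
  V_n'=\int_{t_{n+1}}^t\Sigma_n\Sigma_n^\star\,ds,\qquad
  m_n'=m_n+\int_{t_n}^{t_{n+1}}\Sigma_n\,dB .
\]
Given $\Gs_n$, the law of $Y_n$ is $\mathcal N(m_n,V_n)$. Given $\Gs_{n+1}$,
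the pair $(Y_n,Y_{n+1})$ is Gaussian, and $Y_n$ has law
$\mathcal N(m_n',V_n')$. Where $V_n'$ is invertible, let $g_n$ and $g_n'$ be
these two conditional densities of $Y_n$. Since $V_n'$ is $\Gs_n$-measurable
and $m_n'-m_n$ has conditional law $\mathcal N(0,V_n-V_n')$,
\begin{equation}\label{e:ck}
  \E[g_n'(y)\,|\,\Gs_n]=g_n(y),\qquad y\in\R^d .
\end{equation}

\begin{theorem}\label{t:core}
Let $(Y_n)$ be an auxiliary sequence, $F$ a random vector in $\R^d$, and
$\theta\in(0,1)$. Then $F$ has a density on the event
\[
  G=\Bigl\{\sum_n\theta^{-2n}|F-Y_n|^2<\infty,\quad
    \liminf_n\theta^{-2n}\lmin(V_n)>0\Bigr\}.
\]
\end{theorem}

In \cite[Proposition 2.2]{Rom} the relative errors $\theta^{-n}|F-Y_n|$ must
decay geometrically in mean. Summing total variation distances between
consecutive scales would require them to be summable. We gain the square
because relative entropy is quadratic in the error.

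Set $U_k=\theta^{-2k}|Y_{k+1}-Y_k|^2$ and $\delta_k^2=\E[U_k|\Gs_{k+1}]$,
which is finite a.s. We first turn the pathwise hypothesis into an adapted
one.

\begin{lemma}\label{l:adapt}
Almost surely, $\sum_kU_k<\infty$ implies $\sum_k\delta_k^2<\infty$.
\end{lemma}
\begin{proof}
Let $E=\{\sum_kU_k\le M\}$ and $\pi_k=\Prob[E|\Gs_{k+1}]$. By continuity of
stochastic integrals, $E$ is measurable with respect to $\bigvee_n\Gs_n$, so
$\pi_k\to\one_E$ a.s. Every Gaussian vector $Z$ satisfies
$\E|Z|^4\le3(\E|Z|^2)^2$. By the Cauchy--Schwarz inequality,
\[
  \E[U_k\one_{E^c}|\Gs_{k+1}]\le\sqrt{3(1-\pi_k)}\,\delta_k^2 .
\]
Hence $\E[U_k\one_E|\Gs_{k+1}]\ge\frac12\delta_k^2\one_{\{\pi_k\ge11/12\}}$,
and $\E\sum_k\delta_k^2\one_{\{\pi_k\ge11/12\}}\le2M$. On $E$ the indicators
are eventually equal to $1$. Let $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:core}}

\subsubsection{Localization}
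On $G$ we have $\sum U_k<\infty$, hence $\sum\delta_k^2<\infty$ a.s. Given
$\Gs_{k+1}$, the standard deviations of $e\cdot Y_k$ and $e\cdot Y_{k+1}$
differ by at most $\theta^k\delta_k$, for every unit vector $e$. Therefore
$\liminf_k\theta^{-2k}\lmin(V_k')>0$ a.s.\ on $G$. For integers $N,K\ge1$ and
$n\ge N$, define the decreasing events
\[
  G_n=\Bigl\{V_k'\ge K^{-1}\theta^{2k}I\text{ for }N\le k\le n,\quad
    \sum_{k=N}^{n-1}\delta_k^2\le K\Bigr\}\in\Gs_n .
\]
Up to a null set, $G$ is covered by the events
$G_\infty=G\cap\bigcap_nG_n$ as $N,K$ vary. So we fix $N,K$ and prove that
$F$ has a density on $G_\infty$. Below, $C$ depends only on $d,\theta,N,K$.

\subsubsection{A change of measure}
Fix $n>N$. On $G_N$, let $\nu$ be the largest $k\le n$ such that $G_k$ holds,
and set
\[
  Z=Y_\nu,\qquad \ell_k=\log\frac{g_{k+1}}{g_k'},\qquad
  L=\sum_{k=N}^{\nu-1}\ell_k(Z).
\]
Outside $G_N$ set $Z=0$ and $L=0$. We claim that for every Borel $\phi\ge0$,
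\begin{equation}\label{e:change}
  \E\bigl[\one_{G_N}e^{-L}\phi(Z)\bigr]
    =\int_{\R^d}\phi(y)\,\E[\one_{G_N}g_N(y)]\,dy .
\end{equation}
Indeed, $\{\nu=j\}\in\Gs_{j+1}$, and given $\Gs_{j+1}$ the density of $Y_j$
is $g_j'$. Moreover
\[
  g_j'\prod_{k=N}^{j-1}\frac{g_k'}{g_{k+1}}
    =g_N\prod_{k=N}^{j}\frac{g_k'}{g_k}.
\]
Summing over $j$, the left-hand side of \eqref{e:change} equals
\[
  \int_{\R^d}\phi(y)\,\E\Bigl[\one_{G_N}g_N(y)\prod_{k=N}^n
    \Bigl(\one_{G_k}\frac{g_k'(y)}{g_k(y)}+\one_{G_k^c}\Bigr)\Bigr]\,dy .
\]
The $k$-th factor is $\Gs_{k+1}$-measurable, and by \eqref{e:ck} it has
conditional mean $1$ given $\Gs_k$. This proves \eqref{e:change}. Taking
$\phi=1$ gives $\E[L^-]\le\E[\one_{G_N}e^{-L}]\le1$.

\subsubsection{The entropy estimate}
We have $L=\sum_{k=N}^{n-1}\one_{G_{k+1}}\ell_k(Z)$. On $G_{k+1}$, the
matrices $\theta^{-2k}V_{k+1}$ and $\theta^{-2k}V_k'$ are at least
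$\theta^2K^{-1}I$, and $\delta_k^2\le K$. Apply Lemma~\ref{l:gauss},
conditionally on $\Gs_{k+1}$, to the pair
$(\theta^{-k}Y_{k+1},\theta^{-k}Y_k)$. On $G_{k+1}$ this gives
\[
  \ell_k(Z)\le\zeta_k+C\theta^{-2k}|Z-Y_{k+1}|^2,\qquad
  \E[\zeta_k|\Gs_{k+1}]\le C\delta_k^2,
\]
with $\one_{G_{k+1}}\zeta_k$ integrable. Next,
\[
  \one_{G_{k+1}}\theta^{-k}|Z-Y_{k+1}|
    \le\sum_{j=k+1}^{n-1}\theta^{j-k}\one_{G_{j+1}}\sqrt{U_j}.
\]
By Young's inequality for sequences, the sum over $k$ of the squares of these
quantities is at most $C\sum_j\one_{G_{j+1}}U_j$. Since
$G_{j+1}\in\Gs_{j+1}$, we obtain
\[
  \E[L]\le C\,\E\sum_{k=N}^{n-1}\one_{G_{k+1}}\delta_k^2\le CK .
\]
Together with $\E[L^-]\le1$, this gives $\E[L^+]\le C$, uniformly in $n$.

\subsubsection{Conclusion}
On $G_N$ we have $g_N\le C$, and on $G_n$ we have $Z=Y_n$. For an open set
$O$ and $M>0$, formula \eqref{e:change} yields
\[
  \Prob[\{Y_n\in O\}\cap G_n]
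    \le e^M\,\E[\one_{G_N}e^{-L}\one_O(Z)]+\Prob[L>M]
    \le Ce^M|O|+\frac CM .
\]
On $G_\infty$ we have $Y_n\to F$, so by Fatou's lemma the same bound holds
for $\Prob[\{F\in O\}\cap G_\infty]$. A null set is contained in open sets of
arbitrarily small measure. Let $|O|\to0$ and then $M\to\infty$.\qed

\section{Rougher coefficients}\label{s:rough}

Consider an It\^o process in $\R^d$,
\begin{equation}\label{e:ito}
  X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dB_s,
\end{equation}
where $B$ is $d'$-dimensional, $b$ and $\sigma$ are progressively measurable,
and $|b|+|\sigma|^2$ is a.s.\ locally integrable. From now on, given $t>0$,
we take
\[
  t_n=t(1-4^{-n}),\qquad r_n=2^{-n}\sqrt t,\qquad
  Y_n=X_{t_n}+\int_{t_n}^t\Sigma_n(s)\,dB_s,
\]
so that $t-t_n=r_n^2$. Let $E_t$ be the event that
$\int_s^t|b_u|^2\,du<\infty$ for some $s<t$.

\begin{proposition}\label{p:frozen}
For any choice of $\Gs_n$-measurable $\Sigma_n$, the variable $X_t$ has a
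density on
\[
  E_t\cap\Bigl\{\sum_nr_n^{-2}\int_{t_n}^t|\sigma_s-\Sigma_n(s)|^2\,ds<\infty,
  \quad\liminf_nr_n^{-2}\lmin(V_n)>0\Bigr\}.
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{t:core} with $\theta=\frac12$, it suffices to show that
$r_n^{-1}|X_t-Y_n|$ is a.s.\ square summable on this event. For the drift,
\[
  r_n^{-1}\int_{t_n}^t|b_s|\,ds
    \le\sum_{k\ge n}2^{n-k}\Bigl(\int_{t_k}^{t_{k+1}}|b_s|^2\,ds\Bigr)^{1/2},
\]
which is square summable on $E_t$ by Young's inequality. For the martingale
part, let $\tau$ be the first time at which the adapted process
\[
  \Theta_u=\int_0^u\sum_{n:\,t_n\le s}r_n^{-2}|\sigma_s-\Sigma_n(s)|^2\,ds
\]
reaches a level $K$. By It\^o's isometry,
\[
  \E\sum_nr_n^{-2}\Bigl|\int_{t_n}^t\one_{\{s\le\tau\}}
    (\sigma_s-\Sigma_n(s))\,dB_s\Bigr|^2\le K .
\]
On $\{\Theta_t<K\}$ the indicator can be removed. Let $K\to\infty$.
\end{proof}

The first consequence is a condition on single trajectories. The matrix
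$\bar\sigma$ in it is random, and need not be known before time $t$.

\begin{theorem}\label{t:ito}
The variable $X_t$ has a density on the event where $E_t$ holds and there is
a matrix $\bar\sigma$ of rank $d$ with
\[
  \int_0^t\frac{|\sigma_s-\bar\sigma|^2}{t-s}\,ds<\infty .
\]
\end{theorem}
\begin{proof}
For $n\ge1$ let $\Sigma_n$ be the average of $\sigma$ over $[t_{n-1},t_n]$,
and let $\Sigma_0=0$. On the given event, the numbers
$\alpha_k=\int_{t_k}^{t_{k+1}}|\sigma_s-\bar\sigma|^2(t-s)^{-1}ds$ are
summable, and
\[
  |\Sigma_n-\bar\sigma|^2\le\tfrac43\alpha_{n-1},\qquad
  r_n^{-2}\int_{t_n}^t|\sigma_s-\bar\sigma|^2\,ds
    \le\sum_{k\ge n}4^{n-k}\alpha_k .
\]
Both bounds are summable in $n$, and
$r_n^{-2}V_n\to\bar\sigma\bar\sigma^\star>0$. Apply
Proposition~\ref{p:frozen}.
\end{proof}

\subsection{Local results}

We return to \eqref{e:toy}, where $\sigma$ is only measurable in time. In
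this section the drift may be any progressively measurable process.

\begin{theorem}\label{t:local}
Let $D\subset\R^d$ be open. Assume that for every compact $D'\subset D$ there
are $\lambda,\Lambda>0$ and a square-Dini modulus $\omega$ such that
\[
  \lambda I\le\sigma(s,x)\sigma(s,x)^\star\le\Lambda I,\qquad
  |\sigma(s,x)-\sigma(s,y)|\le\omega(|x-y|)
\]
for $s\le t$ and $x,y\in D'$. If $X$ solves \eqref{e:toy}, then $X_t$ has a
density on $E_t\cap\{X_t\in D\}$. In particular, if $b$ is locally bounded on
$[0,t]\times D$, the law of $X_t$ is absolutely continuous on $D$.
\end{theorem}
\begin{proof}
Take $\Sigma_n(s)=\sigma(s,X_{t_n})\one_D(X_{t_n})$, and work on
$E_t\cap\{X_t\in D\}$. Near time $t$ the path stays in a compact subset of
$D$, so $V_n\ge\lambda r_n^2I$ for large $n$. Near $t$ the integral of the
drift is $\frac12$-H\"older, and each component of the martingale part is a
Brownian motion run with a Lipschitz clock. Hence, a.s.,
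$\osc_{t_n,t}X\le r_n^{1/2}$ for large $n$. For such $n$,
\[
  r_n^{-2}\int_{t_n}^t|\sigma(s,X_s)-\Sigma_n(s)|^2\,ds
    \le\omega(r_n^{1/2})^2 .
\]
This is summable, since $r_n^{1/2}$ is a geometric sequence.
\end{proof}

The condition $\Prob[E_t]=1$ holds, for instance, for the solutions with
$L^q(L^p)$ drift of \cite{KR}, which are those considered in
\cite[Section 5.1]{Rom}.

\subsection{Discontinuous diffusion coefficients}

Continuity can be replaced by a bound on the mean oscillation. Let
$\sigma(s,x)$ be a symmetric $d\times d$ matrix with
$\sqrt\lambda I\le\sigma\le\sqrt\Lambda I$. Denote by $\sigma_r(s,x)$ the
average of $\sigma(s,\cdot)$ over the ball $D_r(x)$, and assume that
\begin{equation}\label{e:mo}
  \frac1{|D_r|}\int_{D_r(x)}|\sigma(s,y)-\sigma_r(s,x)|\,dy\le\omega(r)
  \qquad\text{for all }s,x,r .
\end{equation}

\begin{lemma}\label{l:mo}
Let $M$ be an It\^o process on $[0,T]$ with bounded drift and with diffusion
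matrix between $\lambda I$ and $\Lambda I$. For $s<t\le T$ and
$r=\sqrt{t-s}$,
\[
  \E\Bigl[r^{-2}\int_s^t|\sigma(u,M_u)-\sigma_r(u,M_s)|^2\,du
    \,\Big|\,\Fs_s\Bigr]\le C\omega(r)^2 .
\]
\end{lemma}
\begin{proof}
Krylov's estimate \cite[Chapter 2]{Kry}, after parabolic rescaling, states
that for Borel $\phi\ge0$,
\[
  \E\Bigl[r^{-2}\int_s^t\phi(u,M_u)\,du\,\Big|\,\Fs_s\Bigr]
   \le C\Bigl(r^{-d-2}\int_s^t\!\int_{\R^d}\phi^{d+1}\,dy\,du\Bigr)^{\frac1{d+1}}.
\]
Condition on $\Fs_s$, and put $x=M_s$ and
$\psi(u,y)=|\sigma(u,y)-\sigma_r(u,x)|$. By the John--Nirenberg inequality
and \eqref{e:conc}, the normalized $L^{4(d+1)}$ norm of $\psi(u,\cdot)$ on
$D_{2^jr}(x)$ is at most $C(j+1)\omega(2^jr)\le C4^j\omega(r)$.

Split $\R^d$ into $D_r(x)$ and the annuli
$D_{2^jr}(x)\setminus D_{2^{j-1}r}(x)$, $j\ge1$. The $j$-th piece is visited
during $[s,t]$ with probability at most $Ce^{-c4^j}$. Use the
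Cauchy--Schwarz inequality, and then Krylov's estimate with
$\phi=\psi^4\one_{D_{2^jr}(x)}$. The $j$-th piece contributes at most
$C^{j+1}e^{-c4^j/2}\omega(r)^2$, and we sum over $j$.
\end{proof}

\begin{theorem}\label{t:mo}
Assume \eqref{e:mo} with $\omega$ square-Dini. If $X$ solves \eqref{e:toy}
and $\int_0^t|b_s|^2\,ds<\infty$ a.s., then $X_t$ has a density.
\end{theorem}
\begin{proof}
Let $\tau$ be the first time at which $\int_0^\cdot|b_s|^2ds$ reaches $K$. By
Girsanov's theorem, $M=X-\int_0^\cdot\one_{\{s>\tau\}}b_s\,ds$ has no drift
under an equivalent probability. Lemma~\ref{l:mo} gives
\[
  \sum_nr_n^{-2}\int_{t_n}^t|\sigma(u,M_u)-\sigma_{r_n}(u,M_{t_n})|^2\,du
  <\infty\qquad\text{a.s.}
\]
On $\{\tau\ge t\}$ we have $M=X$ up to time $t$. Apply
Proposition~\ref{p:frozen} with $\Sigma_n(u)=\sigma_{r_n}(u,X_{t_n})$, and
let $K\to\infty$.
\end{proof}

The oscillation in \eqref{e:mo} is uniform in time, whereas \cite{DEK,DKL}
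average over time as well. So Theorem~\ref{t:mo} does not contain their
results.

\section{More regularity}\label{s:reg}

To estimate the density we need a uniform version of the previous hypotheses.
Let $X$ be as in \eqref{e:ito}.

\begin{assumption}\label{a:main}
There are $\lambda,\Lambda,T>0$ and a modulus $\omega$ with the following
properties. First, $\sigma_u\sigma_u^\star\le\Lambda I$. Second, for all
$0\le s<t\le T$ there is an $\Fs_s$-measurable function $\Sigma^{s,t}(\cdot)$
with $\lambda I\le\Sigma^{s,t}(\Sigma^{s,t})^\star\le\Lambda I$ and
\[
  \E\Bigl[\int_s^t|b_u|^2\,du
   +\frac1{t-s}\int_s^t|\sigma_u-\Sigma^{s,t}(u)|^2\,du\,\Big|\,\Fs_s\Bigr]
   \le\omega(\sqrt{t-s})^2 .
\]
\end{assumption}

The model problem of the introduction satisfies this with a multiple of its
modulus. Indeed, take $\Sigma^{s,t}(u)=\sigma(u,X_s)$, and use \eqref{e:conc}
and $r\le C\omega(r)$ for $r\le\sqrt T$. By Lemma~\ref{l:mo}, the same is
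true under \eqref{e:mo} when $b$ is bounded.

\begin{theorem}\label{t:reg}
Let Assumption~\ref{a:main} hold and let $t\in(0,T]$. Denote by $p'$ the
conjugate exponent of $p$.
\begin{enumerate}
\item If $\omega$ is square-Dini, then $X_t$ has a density $f$, and
$\|f\|_p\le C_pt^{-d/(2p')}$ for every $p\in[1,\infty)$.
\item If $\omega$ is Dini, then $f$ is continuous. For every
$p\in[1,\infty]$ we have $\|f\|_p\le Ct^{-d/(2p')}$ and
\[
  \|\Delta_hf\|_p\le Ct^{-\frac d{2p'}}\Bigl(\frac{|h|}{\sqrt t}
   +\int_0^{\sqrt t}\Bigl(1\wedge\frac{|h|}r\Bigr)\frac{\omega(r)}r\,dr\Bigr).
\]
If moreover $X_0=x$, then $f(y)\le Ct^{-d/2}e^{-c|y-x|^2/t}$.
\item If $\omega(r)=Kr^\beta$ with $0<\beta<1$, then for every
$p\in[1,\infty]$,
\[
  \|f\|_{B^\beta_{p,\infty}}\le Ct^{-\frac d{2p'}-\frac\beta2}.
\]
\end{enumerate}
The constants depend only on $d,\lambda,\Lambda,T,\omega$, and on $p$ in
\textup{(1)}.
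\end{theorem}

The proof is a discrete, non-Markovian relative of the parametrix method.
Take $\Sigma_n=\Sigma^{t_n,t}$, and let $f_n=\E[g_n]$ be the density of
$Y_n$. Set $\omega_n=\omega(r_n)$ and $\Gamma_n(y)=r_n^{-d}e^{-2|y|/r_n}$.

\begin{lemma}\label{l:step}
There are vector fields $J_n$ such that $f_{n+1}-f_n=r_n\Div J_n$ and
\[
  r_n^j|\nabla^jJ_n|\le C\omega_n\,\Gamma_n*f_n,\qquad j=0,1,2 .
\]
\end{lemma}
\begin{proof}
We expand the $k$-th power as an integral over ordered times and condition
successively, as in Khasminskii's lemma. This gives
$\E[(\int_s^u|b|^2)^k|\Fs_s]\le k!\,\omega(\sqrt T)^{2k}$. Since $\sigma$ is
bounded, it follows that for $s<u\le T$ and $\kappa\ge0$,
\begin{equation}\label{e:subg}
  \E\bigl[e^{\kappa|X_u-X_s|/\sqrt{u-s}}\,\big|\,\Fs_s\bigr]
   \le Ce^{C\kappa^2}.
\end{equation}

By \eqref{e:ck}, $f_{n+1}-f_n=\E[g_{n+1}-g_n']$. Put
$\dot m=X_{t_{n+1}}-m_n'$ and $\dot V=V_{n+1}-V_n'$. For
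$\vartheta\in[0,1]$, let $g^\vartheta$ be the density of
$\mathcal N(m_n'+\vartheta\dot m,V_n'+\vartheta\dot V)$. Then
$\partial_\vartheta g^\vartheta
=\Div(-\dot m\,g^\vartheta+\frac12\dot V\nabla g^\vartheta)$, so we can take
\[
  J_n=r_n^{-1}\,\E\int_0^1
   \bigl(-\dot m\,g^\vartheta+\tfrac12\dot V\nabla g^\vartheta\bigr)\,d\vartheta .
\]
All these covariances lie between $\frac14\lambda r_n^2I$ and
$\frac14\Lambda r_n^2I$. Hence, for $j\le3$,
\[
  r_n^j|\nabla^jg^\vartheta(y)|\le Ce^{2H}\,\Gamma_n(y-X_{t_n}),\qquad
  H=\frac{|X_{t_{n+1}}-X_{t_n}|+|m_n'-X_{t_n}|}{r_n}.
\]
By \eqref{e:subg} and the bound on $\Sigma_n$, $\E[e^{4H}|\Gs_n]\le C$.
Furthermore,
\[
  \dot m=\int_{t_n}^{t_{n+1}}b\,ds+\int_{t_n}^{t_{n+1}}(\sigma-\Sigma_n)\,dB,
  \qquad
  |\dot V|\le C\int_{t_{n+1}}^t
    \bigl(|\sigma-\Sigma_n|+|\sigma-\Sigma_{n+1}|\bigr)\,ds .
\]
So Assumption~\ref{a:main} gives
$\E[(r_n^{-1}|\dot m|+r_n^{-2}|\dot V|)^2|\Gs_n]\le C\omega_n^2$. By the
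conditional Cauchy--Schwarz inequality,
\[
  r_n^j|\nabla^jJ_n(y)|\le C\omega_n\,\E[\Gamma_n(y-X_{t_n})].
\]
Finally, by Jensen's inequality,
\[
  \Gamma_n*f_n(y)=\E[\Gamma_n(y-Y_n)]
   \ge\E\bigl[\Gamma_n(y-X_{t_n})\,
     \E[e^{-2|Y_n-X_{t_n}|/r_n}|\Gs_n]\bigr]
   \ge c\,\E[\Gamma_n(y-X_{t_n})].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
We have $\E|X_t-Y_n|^2\le2r_n^2\omega_n^2$, so $f_n\,dy$ converges weakly to
the law of $X_t$. Put $u_n=f_{n+1}-f_n$. By Lemma~\ref{l:step} and Young's
inequality, for all $p\in[1,\infty]$,
\begin{equation}\label{e:lp}
  \|J_n\|_p+\|u_n\|_p+r_n\|\nabla u_n\|_p\le C\omega_n\|f_n\|_p .
\end{equation}
Since $f_0$ is a mixture of Gaussian densities,
$\|f_0\|_p+r_0\|\nabla f_0\|_p\le A$, where $A=Ct^{-d/(2p')}$.

(1) By interpolation with $L^1$ we may assume $p\ge2$. Set
$A_n=A\vee\max_{k\le n}\|f_k\|_p$. By \eqref{e:lp},
\[
  r_n\|\nabla f_n\|_p\le C\tilde\omega_nA_n,\qquad
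  \tilde\omega_n=2^{-n}+\sum_{k<n}2^{k-n}\omega_k ,
\]
and $\sum\tilde\omega_n^2\le C(1+\sum\omega_n^2)$. For $x\ge0$ and $y\in\R$,
\[
  |x+y|^p\le x^p+px^{p-1}y+C_p(x^{p-2}y^2+|y|^p).
\]
We integrate this with $x=f_n$ and $y=u_n$. The linear term is in fact of
second order, because
\[
  \int f_n^{p-1}u_n=-(p-1)\,r_n\int f_n^{p-2}\,\nabla f_n\cdot J_n
   \le C_p\,\tilde\omega_n\omega_nA_n^p .
\]
By H\"older's inequality and \eqref{e:lp}, the remaining terms contribute at
most $C_p\omega_n^2A_n^p$. Therefore
\[
  A_{n+1}^p\le\bigl(1+C_p(\omega_n^2+\tilde\omega_n^2)\bigr)A_n^p ,
\]
and $\sup_nA_n\le C_pA$. Weak compactness in $L^p$ proves (1).

(2) By \eqref{e:lp}, $\|f_{n+1}\|_p\le(1+C\omega_n)\|f_n\|_p$. Hence
$\|f_n\|_p\le CA$, and $f_n\to f$ in every $L^p$, in particular uniformly.
Moreover
\[
  \|\Delta_hf_0\|_p\le A|h|/r_0,\qquad
  \|\Delta_hu_n\|_p\le CA\,\omega_n(1\wedge|h|/r_n).
\]
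Summing over $n$ gives the estimate for $\Delta_hf$.

For the Gaussian bound, fix $\xi\in\R^d$ and put
$e_\xi(y)=e^{\xi\cdot(y-x)}$. Let $N$ be the first index with
$|\xi|r_N\le1$. For $n\ge N$, Lemma~\ref{l:step} gives
$\|e_\xi f_{n+1}\|_\infty\le(1+C\omega_n)\|e_\xi f_n\|_\infty$. Using
\eqref{e:subg} and $r_N^{-1}\le t^{-1/2}+2|\xi|$, we get
\[
  \|e_\xi f\|_\infty\le C\|e_\xi f_N\|_\infty
   \le Cr_N^{-d}\,\E[e_\xi(X_{t_N})]\le Ct^{-d/2}e^{C|\xi|^2t}.
\]
Now choose $\xi=(y-x)/(2Ct)$.

(3) The integral in (2) is at most $C|h|^\beta$. This gives the claim for
$|h|\le\sqrt t$. For larger $h$ use $\|\Delta_hf\|_p\le2\|f\|_p$.
\end{proof}

\section{Counterexamples}\label{s:counter}

The existence of singular laws for continuous coefficients is due to
\cite{FK,Saf}, and the necessity of the Dini condition for boundedness to
\cite{Kro}. What we need is an example with a prescribed modulus. We choose
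the law at time $1$ first, and read the coefficients off the Fokker--Planck
equation. It suffices to take $d=1$, since independent Brownian coordinates
can be added.

\begin{theorem}\label{t:counter}
For every modulus $\omega$ there are functions
$\sigma:[0,1]\times\R\to[\frac12,2]$ and $b:[0,1)\times\R\to\R$, smooth for
$t<1$ and $2\pi$-periodic in $x$, with
\[
  |\sigma(t,x)-\sigma(s,y)|\le\omega\bigl(|x-y|+\sqrt{|t-s|}\bigr),\qquad
  |b(t,x)|\le\frac{\omega(\sqrt{1-t})}{\sqrt{1-t}},
\]
such that the solutions of
\[
  dX_t=\sigma(t,X_t)\,dB_t,\qquad dX_t'=b(t,X_t')\,dt+dB_t
\]
have the following properties.
\begin{enumerate}
\item If $\omega$ is not square-Dini, the laws of $X_1$ and $X_1'$ are
singular, for every initial condition.
\item If $\omega$ is not Dini, then $X_1$ does not have a bounded density,
for any deterministic initial condition.
\item If $\omega(r)=r^\beta$, $0<\beta<1$, and $X_0$ is uniform on
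$[0,2\pi]$, then the density of $X_1$ is not in $B^\gamma_{p,\infty}$ for any
$\gamma\in(\beta,1)$ and $p\in[1,\infty]$.
\end{enumerate}
\end{theorem}

Let $c_n=\eta\,\omega(4^{-n})$, where $\eta>0$ is small and in particular
$c_1\le\frac12$. In this section $C$ does not depend on $\eta$. Set $P_0=1$
and
\[
  P_n(x)=\prod_{k=1}^n(1+c_k\cos4^kx),\qquad
  Q_n=P_n-P_{n-1}=c_nP_{n-1}\cos4^nx .
\]
The frequencies of $Q_n$ satisfy $\frac234^n<|\xi|<\frac434^n$. The measures
$P_n\,dx/2\pi$ converge to a probability $\mu$ on the circle, a Riesz
product. By Zygmund's theorem \cite[Chapter V, \S7]{Zyg}, $\mu$ is singular if
$\sum c_n^2=\infty$. Write $D=-i\partial_x$ and
$I=\{\frac12\le|\zeta|\le2\}$.

\begin{lemma}\label{l:mult}
For $\psi\in C^3(I)$ we have
$|\psi(4^{-n}D)Q_n|\le C\|\psi\|_{C^3(I)}\,c_nP_{n-1}$.
\end{lemma}
\begin{proof}
Under a translation by $y$, the $k$-th factor of $P_{n-1}$ is multiplied by
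at most $\min(3,1+4^k|y|)$. The factors with $4^k|y|\le1$ contribute at most
$e^{4/3}$, and there are at most $1+\log_4^+(4^n|y|)$ others. Hence
\[
  |Q_n(x-y)|\le Cc_nP_{n-1}(x)(1+4^n|y|).
\]
After multiplying $\psi$ by a cutoff supported in $I$ and equal to $1$ on
$\{\frac23\le|\zeta|\le\frac43\}$, the operator is a convolution with a
kernel bounded by $C\|\psi\|_{C^3(I)}4^n(1+4^n|y|)^{-3}$. Integrate in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\emph{Construction.} Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and
to $0$ on $[2,\infty)$. Put $m(s)=e^{s/2}\chi(s)$ and $k=2m'-m$, so that $k$
is supported in $[1,2]$. With $\epsilon=1-t$, define the locally finite sums
\[
  \rho(t,\cdot)=1+\sum_{n\ge1}m(\epsilon D^2)Q_n,\qquad
  q(t,\cdot)=\sum_{n\ge1}k(\epsilon D^2)Q_n .
\]
On Fourier coefficients one checks that
\begin{equation}\label{e:fp}
  \partial_t\rho=\tfrac12\partial_x^2(\rho+q),
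\end{equation}
that $\rho=1$ and $q=0$ for $t\le\frac12$, and that
$\rho(t,x)\,dx/2\pi\to\mu$ as $t\to1$.

Let $N\ge0$ be such that $4^{-N-1}<\sqrt\epsilon\le4^{-N}$. Only the terms
$n\le N+1$ contribute to $\rho$, and only $n\in\{N,N+1\}$ contribute to $q$.
Write $P=P_{N+1}$. For $n\le N+1$ we have $P_{n-1}\le2^{N+2-n}P$, and the
function $\zeta\mapsto m(\epsilon16^n\zeta^2)-1$ has $C^3(I)$ norm at most
$C16^{n-N}$. By Lemma~\ref{l:mult},
\[
  |\rho-P|\le Cc_1\sum_{n\le N+1}16^{n-N}2^{N+2-n}P\le Cc_1P .
\]
So $\frac12P\le\rho\le2P$ if $\eta$ is small. A derivative in $x$ or in $t$
multiplies the bound for the $n$-th term by $C4^n$ or $C16^n$ respectively.
The same lemma therefore gives
\begin{equation}\label{e:der}
  \sqrt\epsilon|\partial_x\rho|+\epsilon|\partial_t\rho|\le C\rho,\qquad
  |q|+\sqrt\epsilon|\partial_xq|+\epsilon|\partial_tq|
   \le C\eta\,\omega(\sqrt\epsilon)\rho .
\end{equation}
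Define
\[
  a=1+\frac q\rho,\qquad\sigma=\sqrt a,\qquad b=-\frac{\partial_xq}{2\rho},
\]
and $\sigma(1,\cdot)=1$. For small $\eta$, \eqref{e:der} gives the bound on
$b$, the range of $\sigma$, and
\[
  |\sigma-1|+\sqrt\epsilon|\partial_x\sigma|+\epsilon|\partial_t\sigma|
   \le C\eta\,\omega(\sqrt\epsilon).
\]
Let $s\le t$ and $r=|x-y|+\sqrt{t-s}$. If $\sqrt{1-s}\le2r$, the bound on
$\sigma-1$ gives $|\sigma(t,x)-\sigma(s,y)|\le C\eta\,\omega(r)$. Otherwise
$1-t\ge\frac34(1-s)$, and the bounds on the derivatives give
\[
  |\sigma(t,x)-\sigma(s,y)|
   \le C\eta\,\omega(\sqrt{1-s})\frac r{\sqrt{1-s}}\le C\eta\,\omega(r),
\]
by concavity. We fix $\eta$ so that $C\eta\le1$.

Both equations have smooth coefficients for $t<1$, and their solutions extend
continuously to $t=1$. Equation \eqref{e:fp} can be written as
$\partial_t\rho=\frac12\partial_x^2(a\rho)$, and also as
$\partial_t\rho=\frac12\partial_x^2\rho-\partial_x(b\rho)$. These are the two
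Fokker--Planck equations. Hence, if either process is uniform modulo $2\pi$
at a time not later than $\frac12$, its law modulo $2\pi$ at time $1$ is
$\mu$.

\emph{Proof of} (1). On $[0,\frac12]$ both processes are Brownian motions. So
at time $\frac12$ their laws modulo $2\pi$ have bounded densities. By the
Markov property, their laws modulo $2\pi$ at time $1$ are dominated by a
multiple of $\mu$, which is singular.

\emph{Proof of} (2). Let $w(t,\cdot)$ be the density of $X_t$ for
$t\in[\frac12,1)$. The ratio $h=w/\rho$ is bounded on compact time intervals
and solves
\[
  \partial_th=\tfrac12a\,\partial_x^2h
    +\frac{\partial_x(\rho+q)}\rho\,\partial_xh .
\]
By \eqref{e:der}, the drift here is at most $C/\sqrt{1-t}$, which is
integrable. The Feynman--Kac formula gives $h(t,y)=\E[w(\frac12,Z)]$, for a
variable $Z$ with $\E|Z-y|\le C$. Since $w(\frac12,\cdot)$ is Gaussian,
$h(t,y)\ge c>0$ for $|y|\le2\pi$ and all $t\in[\frac12,1)$. Thus the law of
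$X_1$ dominates a multiple of $\mu$ on $(-2\pi,2\pi)$.

Each $P_n$ is the convolution of $\mu$ with a de la Vall\'ee Poussin kernel.
If $\mu$ had a bounded density, the $P_n$ would be uniformly bounded. But
$P_n(0)=\prod_{k\le n}(1+c_k)\to\infty$.

\emph{Proof of} (3). Let $f$ be the density of $X_1$ and $h=\pi4^{-n}$. Then
\[
  \|\Delta_hf\|_1\ge2\,\bigl|\E\,e^{i4^nX_1}\bigr|=c_n=\eta\,4^{-n\beta}.
\]
On the other hand $X_1$ has Gaussian tails, so for $R\geq1$,
\[
  \|\Delta_hf\|_1\le CR\,\|\Delta_hf\|_p+Ce^{-cR^2}.
\]
With $R=n$, this excludes $f\in B^\gamma_{p,\infty}$ for $\gamma>\beta$.
\end{proof}

\begin{remark}
Take $\omega(r)=|\log r|^{-1/2}$ near $0$. For both equations, the auxiliary
process of \cite{Rom} started at time $1-\epsilon$ has error at most
$C\sqrt\epsilon\,|\log\epsilon|^{-1/2}$ in $L^2$, and yet the law is singular.
This answers the question in \cite[Section 5]{Rom}, even for additive noise.
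It also shows that the exponent $2$ in the series of Theorem~\ref{t:core}
cannot be replaced by any larger one.
\end{remark}

\section{Examples and applications}\label{s:apps}

\subsection{Path-dependent equations}

Let $b$ and $\sigma$ be bounded non-anticipative functionals on
$[0,T]\times C([0,T];\R^d)$, with $\sigma\sigma^\star\ge\lambda I$ and
\begin{equation}\label{e:path}
  |\sigma(t,w)-\sigma(s,w)|\le\omega\bigl(\sqrt{t-s}+\osc_{s,t}w\bigr),
  \qquad s\le t .
\end{equation}

\begin{proposition}\label{p:path}
The conclusions of Theorem~\ref{t:reg} hold for every solution of
$dX_t=b(t,X)\,dt+\sigma(t,X)\,dB_t$.
\end{proposition}
\begin{proof}
Take $\Sigma^{s,t}=\sigma(s,X)$. We have
$\E[(\osc_{s,t}X)^2|\Fs_s]\le C(t-s)$. By \eqref{e:conc},
Assumption~\ref{a:main} holds with a multiple of $\omega$.
\end{proof}

Thus $\omega(r)=|\log r|^{-\kappa}$ gives a density in every $L^p$,
$p<\infty$, when $\kappa>\frac12$, and a bounded continuous density when
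$\kappa>1$. Under the H\"older assumption of \cite[Section 7.1]{Rom}, the
density is $\beta$-H\"older continuous.

\begin{remark}
In \cite{BC,Rom} the term $\sqrt{t-s}$ is absent from \eqref{e:path}. The
exponent $\frac12$ is sharp in that smaller class too. Let $\omega$ be a
bounded modulus equal to $|\log r|^{-1/2}$ near $0$, and let $\sigma_0$ be
given by Theorem~\ref{t:counter}. Define
\[
  \tau_t(w)=\min_{s\le t}\,(s+K\osc_{s,t}w),\qquad
  \sigma(t,w)=\sigma_0(\tau_t(w),w_t).
\]
Then $0\le\tau_t-\tau_s\le K\osc_{s,t}w$. Hence
$|\sigma(t,w)-\sigma(s,w)|\le C_K\,\omega(\osc_{s,t}w)$. Since $\sigma$ is
bounded and continuous, $dX_t=\sigma(t,X)\,dB_t$ has a weak solution.

This solution is a Brownian motion $W$ run with a clock of speed in
$[\frac14,4]$. Moreover $\inf_{s<t\le4}(t-s)^{-1}\osc_{s,t}W>0$ a.s., by the
usual proof of nowhere differentiability. So for large $K$, with positive
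probability, $\tau_t(X)=t$ for all $t\le1$. On this event $X$ coincides with
the solution for $\sigma_0$, by pathwise uniqueness. Therefore $X_1$ has no
density.
\end{remark}

\subsection{The stochastic heat equation}

Theorem~\ref{t:core} does not require a semimartingale. Consider
\[
  \partial_tv=\partial_x^2v+b(v)+\sigma(v)\dot W
\]
on $[0,1]$, with Neumann boundary conditions, a bounded initial datum, and
space-time white noise $\dot W$. Densities were obtained in \cite{FP} for
H\"older $\sigma$, and in \cite{BC} for log-H\"older $\sigma$.

\begin{proposition}
Let $b$ and $\sigma$ be bounded and measurable, and let $\sigma$ have a
square-Dini modulus $\omega$. Let $v$ be a continuous mild solution, $t>0$,
and $x_1,\dots,x_d\in[0,1]$ distinct. Then $F=(v(t,x_i))_{i\le d}$ has a
density on the event $\{\sigma(F_i)\ne0\text{ for all }i\}$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the heat kernel. We use the following standard estimates
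(see \cite[Section 4]{FP}), valid for small $r$ and $s,s'\in[\frac t2,t]$:
\begin{gather*}
  cr\le\int_0^{r^2}\!\!\int_{|z-x|\le r}\mathcal K_u(x,z)^2\,dz\,du
    \le\int_0^{r^2}\!\!\int_0^1\mathcal K_u(x,z)^2\,dz\,du\le Cr,\\
  \E|v(s,z)-v(s',z)|^2\le C|s-s'|^{1/2}.
\end{gather*}
Define $Y_n$ from the mild formula for $F$ as follows: on $[t_n,t]$, drop the
drift and replace $\sigma(v(s,z))$ by $\sigma(v(t_n,z))$. This is an
auxiliary sequence. By \eqref{e:conc},
\[
  \E|F-Y_n|^2\le Cr_n^4+Cr_n\,\omega(r_n^{1/2})^2,
\]
so $\sum_nr_n^{-1}|F-Y_n|^2<\infty$ a.s. By continuity of $v$,
$\liminf_nr_n^{-1}(V_n)_{ii}\ge c\,\sigma(F_i)^2$. For $i\ne j$,
\[
  |(V_n)_{ij}|\le C\int_0^{r_n^2}\mathcal K_{2u}(x_i,x_j)\,du=o(r_n).
\]
Theorem~\ref{t:core} applies with $\theta=2^{-1/2}$.
\end{proof}

\appendix
\section{A Gaussian lemma}\label{s:gauss}

The following lemma says that the relative entropy of two close Gaussian
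vectors is quadratic in their distance, and that the bound survives an
arbitrary perturbation of the point of evaluation.

\begin{lemma}\label{l:gauss}
Let $Y,Y'$ be jointly Gaussian vectors in $\R^d$, with densities $g,g'$ and
covariance matrices at least $\kappa I$. Assume
$\delta^2=\E|Y-Y'|^2\le K$, and set $\ell=\log(g/g')$. There are
$C=C(d,\kappa,K)$ and a quadratic function $\zeta$ of $Y$ such that
$\E|\zeta|\le C$, $\E\zeta\le C\delta^2$, and
\[
  \ell(Y+w)\le\zeta+C|w|^2\qquad\text{for all }w\in\R^d .
\]
\end{lemma}
\begin{proof}
Let $m,V$ and $m',V'$ be the means and covariances. Then $|m-m'|\le\delta$.
For unit vectors $e$, the triangle inequality in $L^2$ gives
$|(e^\star Ve)^{1/2}-(e^\star V'e)^{1/2}|\le\delta$. So the eigenvalues of
$S=V^{1/2}(V')^{-1}V^{1/2}$ lie between $(1+\delta/\sqrt\kappa)^{-2}$ and
$(1+\delta/\sqrt\kappa)^2$. Hence
\[
  |S-I|\le C\delta,\qquad\tr S-d-\log\det S\le C\delta^2 .
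\]
Put $z=V^{-1/2}(Y-m)$, $v=V^{-1/2}w$ and $\alpha=V^{-1/2}(m-m')$. Then $z$ is
a standard Gaussian vector, $|v|\le C|w|$, $|\alpha|\le C\delta$, and
\[
  2\ell(Y+w)=-\log\det S+(z+v+\alpha)^\star S(z+v+\alpha)-|z+v|^2 .
\]
Taking $w=0$ gives $\E|\ell(Y)|\le C$ and
\[
  2\,\E\,\ell(Y)=\tr S-d-\log\det S+\alpha^\star S\alpha\le C\delta^2 .
\]
Moreover,
\begin{align*}
  \ell(Y+w)-\ell(Y)
   &=v^\star(S-I)z+\tfrac12v^\star(S-I)v+v^\star S\alpha\\
   &\le C\delta^2(1+|z|^2)+C|w|^2 .
\end{align*}
Take $\zeta=\ell(Y)+C\delta^2(1+|z|^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} V. Bally and L. Caramellino, \emph{Convergence and regularity of
probability laws by using an interpolation method}, Ann. Probab. \textbf{45}
(2017), 1110--1159.

\bibitem{BK} D. Ba\~nos and P. Kr\"uhner, \emph{H\"older continuous densities
of solutions of SDEs with measurable and path dependent drift coefficients},
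Stochastic Process. Appl. \textbf{127} (2017), 1785--1799.

\bibitem{DF} A. Debussche and N. Fournier, \emph{Existence of densities for
stable-like driven SDE's with H\"older continuous coefficients}, J. Funct.
Anal. \textbf{264} (2013), 1757--1778.

\bibitem{DR} A. Debussche and M. Romito, \emph{Existence of densities for the
3D Navier--Stokes equations driven by Gaussian noise}, Probab. Theory Related
Fields \textbf{158} (2014), 575--596.

\bibitem{DEK} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^{1/2,1}$,
$C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators}, J. Evol.
Equ. \textbf{21} (2021), 4641--4702.

\bibitem{DJK} H. Dong, P. Jung, and D. Kim, \emph{Boundedness and
$L_p$-estimates for non-local operators with square-Dini continuous
coefficients}, arXiv:2611.31039, 2026.

\bibitem{DKL} H. Dong, S. Kim, and S. Lee, \emph{Estimates for fundamental
solutions of parabolic equations in non-divergence form}, J. Differential
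Equations \textbf{340} (2022), 557--591.

\bibitem{EMZ} R. Eldan, D. Mikulincer, and A. Zhai, \emph{The CLT in high
dimensions: quantitative bounds via martingale embedding}, Ann. Probab.
\textbf{48} (2020), 2494--2524.

\bibitem{Esc} L. Escauriaza, \emph{Bounds for the fundamental solution of
elliptic and parabolic equations in nondivergence form}, Comm. Partial
Differential Equations \textbf{25} (2000), 821--845.

\bibitem{FJK} E. B. Fabes, D. S. Jerison, and C. E. Kenig, \emph{Necessary
and sufficient conditions for absolute continuity of elliptic-harmonic
measure}, Ann. of Math. \textbf{119} (1984), 121--141.

\bibitem{FK} E. B. Fabes and C. E. Kenig, \emph{Examples of singular
parabolic measures and singular transition probability densities}, Duke Math.
J. \textbf{48} (1981), 845--856.

\bibitem{FP} N. Fournier and J. Printems, \emph{Absolute continuity for some
one-dimensional processes}, Bernoulli \textbf{16} (2010), 343--360.

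\bibitem{Kak} S. Kakutani, \emph{On equivalence of infinite product
measures}, Ann. of Math. \textbf{49} (1948), 214--224.

\bibitem{Kro} P. Kr\"oger, \emph{A counterexample for $L^1$-estimates for
parabolic differential equations}, Z. Anal. Anwendungen \textbf{11} (1992),
401--406.

\bibitem{Kry} N. V. Krylov, \emph{Controlled diffusion processes}, Springer,
1980.

\bibitem{KR} N. V. Krylov and M. R\"ockner, \emph{Strong solutions of
stochastic equations with singular time dependent drift}, Probab. Theory
Related Fields \textbf{131} (2005), 154--196.

\bibitem{Rom} M. Romito, \emph{A simple method for the existence of a density
for stochastic evolutions with rough coefficients}, Electron. J. Probab.
\textbf{23} (2018). Numbering refers to the preprint of October 2017.

\bibitem{Saf} M. V. Safonov, \emph{An example of a diffusion process with
singular distribution at some given time}, Abstracts of the Third Vilnius
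Conference on Probability Theory and Mathematical Statistics, 1981.

\bibitem{TT} D. Taguchi and A. Tanaka, \emph{Probability density function of
SDEs with unbounded and path-dependent drift coefficient}, arXiv:1811.07101,
2018.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric series}, vol.~I, second ed.,
Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
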